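\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Absence of full many-body localization in spin chains with facilitation constraints and disordered interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of short chains have suggested that facilitated Rydberg atoms become many-body localized when their positions are sufficiently disordered. Here we prove that the standard effective model is not fully localized at any disorder strength, and we solve the dynamics that escapes localization. In every disorder realization, a signal of amplitude $1/(2N)$ crosses a chain of $N$ atoms within an explicit time, which is polynomial in $N$ for thermal position disorder. Above the scar condensate of any density, long-wavelength density modes are asymptotically undamped, and their frequencies follow exactly from a resistor network. The dynamical exponent is $2$, $3/2$ or $3$, depending on the distribution of the couplings. For bounded couplings with nonzero mean, the left--right imbalance of the condensate reverses completely, and suitable weakly entangled states develop a half-chain entropy that is a power of time.
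\end{abstract}

\maketitle

\textit{Introduction} --- Strong disorder can prevent an interacting quantum chain from thermalizing. In its standard form, many-body localization (MBL) is a property of the whole spectrum: there is a complete set of quasi-local integrals of motion \cite{lbits}. These confine signals to a logarithmic light cone \cite{Kim},
\begin{equation}
\E\,\|[A(t),B]\|\le C(1+|t|)\,e^{-d/\xi},
\label{cone}
\end{equation}
where $A,B$ are single-site operators of unit norm at distance $d$ and $\E$ is the disorder average. Versions of this implication under much weaker locality assumptions have recently been proved \cite{Borgnia}.

Kinetic constraints are a second source of slow dynamics, and both ingredients occur in facilitated Rydberg chains \cite{Marcuzzi}. Ostmann, Marcuzzi, Garrahan and Lesanovsky \cite{Ostmann} computed the imbalance, entanglement entropy and level statistics of short chains of this kind and found signatures of an MBL phase. Later simulations of a single excitation cluster pointed the same way \cite{Voorden}, whereas blockade constraints were found numerically to favor delocalization \cite{Sierant}.

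Ref.~\cite{Ostmann} also identified one extended eigenstate per sector, and these states are now understood as a tower of quantum scars \cite{IS,Voorden}. The tower alone does not settle the question. It can be embedded in an otherwise localized spectrum \cite{Iversen}, and in the present model it survives when the drive is switched off and nothing moves. Long-wavelength deformations of scars have a small energy variance \cite{Gotta,Ren,Kunimi,Gioia}. At wave number $k$ this guarantees a lifetime of order $1/k$ \cite{Ren}, which is too short to resolve motion at frequency $k^2$. Transport above scar condensates has been studied numerically \cite{Morettini}. For one cluster truncated to length at most two, the localization length diverges at zero energy \cite{Marcuzzi}, much as in the random dimer model \cite{Dunlap}.

Here we treat the model of Ref.~\cite{Ostmann} without truncating the clusters, for arbitrarily long chains and at any disorder strength. An exact identity relates it to a resistor network and rules out Eq.~\eqref{cone}. We then show that the disorder itself protects the slow modes of this network from decaying into the many-body spectrum. This gives exact results for the imbalance and the entanglement entropy of the corresponding states.

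\textit{Rydberg lattice gas} --- We consider an even number $N$ of atoms in traps of spacing $r_0$, driven with Rabi frequency $\Omega$. The detuning compensates the van der Waals shift $V_{\rm NN}=C_6/r_0^6>0$. In units $\Omega=1$, the effective Hamiltonian of Ref.~\cite{Ostmann} is
\begin{equation}
H=\sum_{j=1}^{N}\frac{1-\sigma^z_{j-1}\sigma^z_{j+1}}{2}\,\sigma^x_j+\sum_{j=1}^{N-1}V_jQ_j,\qquad Q_j=n_jn_{j+1}.
\label{H}
\end{equation}
Here $n_j$ projects on the Rydberg state, $n_0=n_{N+1}=0$, and $V_j=C_6/|\mathbf r_{j+1}-\mathbf r_j|^6-V_{\rm NN}$. The drive lengthens or shortens a cluster of excitations by one site, and the number of clusters is conserved. We call clusters of length one, two and three monomers, dimers and trimers.

The atoms are displaced independently from the trap centers, with an isotropic Gaussian distribution of width $\sigma$. We also allow this distribution to be truncated at a radius below $r_0/2$, which makes the couplings bounded. The disorder will enter through
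\begin{equation}
R_N=\max_{1\le i\le j<N}|V_i+\dots+V_j| .
\end{equation}
Constants $C,c>0$ may depend on the density $\rho$ below and on the disorder distribution, but not on $N$. We write $X=O_P(Y)$ if $X/Y$ is bounded in probability as $N\to\infty$.

\textit{Constrained spin chain} --- Let $\eta\in\{0,1\}^N$ run over configurations that contain only monomers. Give them probabilities $\mu(\eta)\propto\lambda^{\sum_j\eta_j}$ with $\lambda=\rho(1-\rho)/(1-2\rho)^2$, so that the bulk density is $\rho\in(0,1/2)$. Averages over $\mu$ are written $\langle\cdot\rangle$.

Under $\mu$, the sequence $\eta$ is a Markov chain in which each site is empty with conditional probability at least $1/(1+\lambda)$. It is therefore exponentially mixing, uniformly in $N$. In particular, if the functions $X_B$ depend only on disjoint intervals $B$ and their adjacent sites, then
\begin{equation}
\Var\sum_BX_B\le C\sum_B\Var X_B .
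\label{mix}
\end{equation}

To a function $F(\eta)$ we associate the vector
\begin{equation}
\ket F=\sum_\eta(-1)^{\sum_jj\eta_j}\sqrt{\mu(\eta)}\,F(\eta)\ket\eta ,\qquad \braket{F|F}=\langle|F|^2\rangle .
\end{equation}
The function $\chi_j=\eta_j(1-\eta_{j+2})$ indicates a monomer that can move from $j$ to $j+1$. Let $\nabla_jF$ be $\chi_j$ times the value of $F$ before this move minus its value after it, and let $\nabla_j^*$ be the adjoint of $\nabla_j$. A dimer on $(j,j+1)$ grows from two configurations of equal weight and opposite sign, and it shrinks back to the same two. Hence, for any $F$ and any $G=\chi_jG$,
\begin{equation}
H\ket F=\sum_{j=1}^{N-1}\sigma^+_{j+1}\ket{\nabla_jF},\qquad (1-Q_j)H\sigma^+_{j+1}\ket G=\ket{\nabla_j^*G}.
\label{rules}
\end{equation}
The constant function gives a zero-energy state, the scar condensate \cite{IS}. Its components with fixed cluster number form the tower.

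We need three local excitations of the condensate,
\begin{equation}
a_j=\ket{\eta_j-\langle\eta_j\rangle},\qquad b_j=\sigma^+_{j+1}\ket{\chi_j},\qquad c_j=\sigma^+_{j+1}\sigma^+_{j+2}\ket{\chi_j(1-\eta_{j+3})}.
\end{equation}
We set $b_j$ or $c_j$ to zero if the dimer or trimer does not fit in the chain. None of these vectors depends on the disorder. They satisfy
\begin{equation}
Ha_j=b_j-b_{j-1},\qquad Hb_j=V_jb_j+\ket{h_j-h_{j+1}}+c_j-c_{j-1},\qquad h_j=\eta_j+\eta_{j-1}\eta_{j+1}.
\label{local}
\end{equation}
The first relation is Eq.~\eqref{rules}. In the second, shrinking the dimer gives $\nabla_j^*\chi_j=\eta_j(1-\eta_{j+2})-\eta_{j+1}(1-\eta_{j-1})=h_j-h_{j+1}$, and lengthening it gives the two trimers. The amplitudes for creating a second dimer cancel in pairs. Since $\nabla_j^*\chi_j$ has zero mean, $\langle h_j\rangle$ is independent of $j$.

Now take a sequence $p$ with $\sum_jp_j=0$, and choose $g$ and $f$ such that
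\begin{equation}
g_j=p_1+\dots+p_j,\qquad f_{j+1}-f_j=V_jg_j .
\label{ohm}
\end{equation}
These are Kirchhoff's and Ohm's laws for resistances $V_j$ of either sign. Summing Eq.~\eqref{local} by parts, all terms containing $V_j$ cancel:
\begin{equation}
H\psi=\sum_jp_j\big(\ket{h_j}-c_{j-1}\big),\qquad \psi=\sum_jf_ja_j+\sum_jg_jb_j .
\label{key}
\end{equation}
Resistance-weighted profiles like $f$ are familiar from classical lattice gases in random environments \cite{GJ}.

The same calculation applies to a single cluster in an empty chain. In that case $a_j,b_j,c_j$ are the normalized monomer, dimer and trimer with left end $j$, each multiplied by $(-1)^j$, and $\ket{h_j}$ is replaced by $a_j$.

\textit{Constrained Rydberg gas with disorder} --- To control the right-hand side of Eq.~\eqref{key} at long times, we use one property of the disorder.

\smallskip
\noindent\textbf{(A)} The sequence $V_j$ is stationary. Conditionally on all other couplings, $V_j$ has a density whose supremum has finite mean $\kappa$.
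\smallskip

Position disorder satisfies (A), with or without truncation. To see this, fix all atoms except the $j$th. Let $x$ and $y$ be its distances from its left and right neighbors, and $s$ the distance between these neighbors. Fixing $x$ as well fixes every coupling except $V_j$. The volume element is $(xy/s)\,dx\,dy\,d\varphi$, and $|dy/dV_j|=y^7/(6C_6)$ with $y\le x+s$. If $x_0$ is the distance of the left neighbor from the center of trap $j$, then
\[
\kappa\le C\,\E\Big[\frac1s\int_0^\infty x(x+s)^8e^{-(x-x_0)^2/2\sigma^2}dx\Big].
\]
This is finite because $1/s$ is locally integrable in three dimensions.

Property (A) allows spectral averaging \cite{CH}. For $\operatorname{Im}E>0$, the restriction of $(H-E)^{-1}$ to the range of $Q_j$ is $(V_j+\Sigma)^{-1}$, where $\Sigma$ is independent of $V_j$ and has negative imaginary part. The integral of $\operatorname{Im}(V_j+\Sigma)^{-1}$ over $V_j$ equals $\pi$. Thus $\E[Q_j1_I(H)Q_j]\le\kappa|I|$ for every energy interval $I$. For disorder-independent vectors $\phi,\phi(t)$ in the range of $Q_j$, it follows that
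\begin{equation}
\E\|1_I(H)\phi\|^2\le\kappa|I|\,\|\phi\|^2,\qquad
\E\Big\|\int e^{iHt}\phi(t)\,dt\Big\|^2\le2\pi\kappa\int\|\phi(t)\|^2dt ,
\label{weg}
\end{equation}
where the second bound uses Plancherel's theorem. Neither bound involves the size of the many-body Hilbert space.

Set $D=(1-\rho)^{-2}$ and $w_j=\ket{h_j-\langle h_j\rangle}-Da_j-c_{j-1}$, so that Eq.~\eqref{key} reads
\begin{equation}
H\psi=\sum_jp_j(Da_j+w_j).
\label{key2}
\end{equation}
By Eq.~\eqref{mix} and the orthogonality of distinct $b_j$ and of distinct $c_j$, the sums $\sum q_ja_j$, $\sum q_jb_j$ and $\sum q_jw_j$ have norm at most $C\|q\|$, where $\|q\|^2=\sum|q_j|^2$. The next statement shows that $w_j$ is negligible at low frequencies. It is a quantum counterpart of the Boltzmann--Gibbs principle of stochastic lattice gases \cite{KL}, and we borrow the block decomposition used there.

\smallskip
\noindent\textbf{Lemma.} \emph{Assume (A). Let $\Lambda$ be the spectral projector on $|H|\le\epsilon$, where $N\epsilon\to0$. Then $N^{-1/2}\,\E\|\Lambda\sum_{j\in J}w_j\|\to0$, uniformly over intervals $J$ of the chain.}
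\smallskip

\emph{Proof.} By Eq.~\eqref{weg}, the trimers contribute at most $\sqrt{2\kappa N\epsilon}$. For the other terms, divide $J$ into blocks $B$ of $\ell\ge10$ sites. The leftover sites contribute at most $C\sqrt{\ell/N}$. Let $Y_B=\sum_{j\in B}(h_j-D\eta_j)$. Let $\bar Y_B$ be its conditional mean, given the configuration outside $B$ and the number $\nu$ of monomers in $B$.

Under this conditioning, the monomers are uniformly distributed over the allowed configurations on $\ell'\in\{\ell-2,\ell-1,\ell\}$ sites. Deleting one empty site between consecutive monomers maps these configurations to the $\nu$-element subsets of $\ell'-\nu+1$ sites. The mean number of pairs at distance two is therefore $\nu(\nu-1)/(\ell'-\nu+1)$. With $x=\nu/\ell$,
\[
\bar Y_B=\ell\Big(\frac{x}{1-x}-Dx\Big)+O(1)=\text{const}+O\Big(1+\frac{(\nu-\rho\ell)^2}{\ell}\Big),
\]
because $D$ is the derivative of $x/(1-x)$ at $\rho$. Mixing gives $\langle(\nu-\rho\ell)^4\rangle\le C\ell^2$, so $\Var\bar Y_B\le C$. By Eq.~\eqref{mix}, the terms $\bar Y_B-\langle\bar Y_B\rangle$ contribute at most $C\ell^{-1/2}$ in total.

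It remains to treat $X_B=Y_B-\bar Y_B$. This function sums to zero over each set of configurations with fixed exterior and fixed $\nu$. Each such set is connected by moves inside $B$, since all monomers can be pushed to the left. A function with zero sum on a finite connected graph is the divergence of a flow. Hence $X_B=\sum_{j,j+1\in B}\nabla_j^*G_j$, where $G_j=\chi_jG_j$ depends only on $B$ and its two adjacent sites and is bounded by a constant $C_\ell$. With $\phi_j=\sigma^+_{j+1}\ket{G_j}$, Eq.~\eqref{rules} gives
\[
\ket{X_B}=\sum_{j,j+1\in B}\big(H\phi_j-V_j\phi_j-\phi_j'\big),\qquad \phi_j'=Q_j(H-V_j)\phi_j .
\]
The vectors $\phi_j$ and $\phi'_j$ are disorder independent and lie in the range of $Q_j$. Their norms are bounded in terms of $\ell$ alone, because the amplitudes for a second dimer away from $B$ cancel in pairs.

Fix a cutoff $W$. By Eq.~\eqref{weg}, the blocks in which all $|V_j|\le W$ contribute at most $C_{\ell,W}\sqrt{N\epsilon}$. The mean number of other blocks is at most $N\Pr(|V_1|>W)$, and $\Var X_B\le C\ell$. By Eq.~\eqref{mix}, they contribute at most $C[\ell\Pr(|V_1|>W)]^{1/2}$. Let $N\to\infty$, then $W\to\infty$, then $\ell\to\infty$. $\square$

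\textit{Analytical results} --- We examine three diagnostics of localization: (i) the transmission between the ends of the chain, (ii) the density imbalance, and (iii) the half-chain entanglement entropy.

\smallskip
\noindent\textit{(i) End-to-end transmission}: This result needs no assumption on the couplings. Let $\mathcal A(t)=\braket{a_N|e^{-iHt}|a_1}$. For one cluster, $\mathcal A$ is, up to a sign, the amplitude for an excitation to travel from site $1$ to site $N$. In the condensate it is the connected correlator of $n_N(t)$ and $n_1$, which is exponentially small in $N$ at $t=0$.

\smallskip
\noindent\textbf{Theorem 1.} \emph{For any real couplings and every $T\ge N\sqrt{2(1+R_N^2)}$, the one-cluster amplitude satisfies}
\begin{equation}
\int_{-T}^{T}\frac{dt}{T}\Big(1-\frac{|t|}{T}\Big)\mathcal A(t)\ge\frac1{2N}.
\label{trans}
\end{equation}
\emph{In the condensate the same average is at least $c/N$, for all large $N$ and all $T\ge CN(1+R_N)$. Here $c$ and $C$ depend only on $\rho$.}
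\smallskip

\emph{Proof.} Take $p_1=1$, $p_N=-1$ and all other $p_j=0$. Then $g_j=1$ for $j<N$, and we may take $f_j=V_1+\dots+V_{j-1}$. Since $c_0=c_{N-1}=0$, $h_1=\eta_1$ and $h_N=\eta_N$, Eq.~\eqref{key} becomes
\begin{equation}
H\psi=a_1-a_N .
\end{equation}
The time averages $\bar a_j=T^{-1}\int_0^Te^{-iHt}a_j\,dt$ thus obey $\|\bar a_1-\bar a_N\|\le2\|\psi\|/T$. The left-hand side of Eq.~\eqref{trans} is the real number $\braket{\bar a_N|\bar a_1}$. As in Mazur's bound \cite{Mazur}, we project $\bar a_1+\bar a_N$ on a zero mode, here $Z=\sum_ja_j$, which has equal overlap with $a_1$ and $a_N$. This gives
\[
\braket{\bar a_N|\bar a_1}=\tfrac14\|\bar a_1+\bar a_N\|^2-\tfrac14\|\bar a_1-\bar a_N\|^2\ge\frac{\braket{Z|a_1}^2}{\|Z\|^2}-\frac{\|\psi\|^2}{T^2}.
\]
For one cluster, $\braket{Z|a_1}=1$, $\|Z\|^2=N$ and $\|\psi\|^2\le N(1+R_N^2)$. In the condensate, the last two relations hold as upper bounds up to constants. Moreover, $\braket{Z|a_1}=\lambda\partial_\lambda\langle\eta_1\rangle$, which by the transfer matrix of $\mu$ tends to $\lambda\partial_\lambda[\rho/(1-\rho)]>0$. $\square$

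The empty chain is an eigenstate, so the one-cluster amplitude obeys $|\mathcal A(t)|\le\|[\sigma_N^-(t),\sigma_1^+]\|$. For position disorder, $R_N=O_P(N^2)$, as shown below. Choosing $T=CN^3$ and averaging Eq.~\eqref{trans} over the disorder then contradicts Eq.~\eqref{cone}. The chain is therefore not fully MBL for any trap width.

\smallskip
\noindent\textit{(ii) Density imbalance}: We now determine how the density moves. On sequences with zero sum, define a real symmetric matrix $\G$ by
\begin{equation}
p\cdot\G p=-\sum_{j=1}^{N-1}V_j\,(p_1+\dots+p_j)^2 .
\label{G}
\end{equation}
Then $f=\G p$ solves Eq.~\eqref{ohm}. Summation by parts gives $\|\G\|\le2NR_N$. The slow modes are the eigenvectors of $\G$ with the largest eigenvalues in modulus.

\smallskip
\noindent\textbf{Theorem 2.} \emph{Assume (A) and $R_N=O_P(N^\beta)$ for some $\beta>0$. Let $f$ be a normalized eigenvector of $\G$ whose eigenvalue $\Theta$ satisfies $1/\Theta=O_P(N^{-1-\beta})$. For any density $\rho\in(0,1/2)$, the mode $a[f]=\sum_jf_ja_j$ has norm between two positive constants. For every fixed $\tau$,}
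\begin{equation}
\sup_{|\omega t|\le\tau}\big\|e^{-iHt}a[f]-e^{-i\omega t}a[f]\big\|\to0\quad\text{\emph{in probability}},\qquad \omega=\frac1{(1-\rho)^2\,\Theta}.
\label{mode}
\end{equation}

\emph{Proof.} The upper bound on the norm was noted above. Conditionally on the odd sites, the even sites are independent, and their conditional variances have mean at least $c$. Hence $\|a[f]\|^2\ge c\sum_{j\ \rm even}f_j^2$. The same holds with even and odd exchanged, which gives the lower bound.

Take $p=f/\Theta$ in Eq.~\eqref{key2}. Both $\max_j|g_j|$ and the total variation of $g$ are at most $\sqrt N/|\Theta|$. Thus $\|g\|=O_P(N^{-\beta})$, and $\psi$ may replace $a[f]$. We have
\[
(H-\omega)\psi=\omega y,\qquad y=D^{-1}\sum_jf_jw_j-\sum_jg_jb_j,\qquad\|y\|=O_P(1).
\]
Split $y$ with the projector $\Lambda$ of the Lemma, choosing $\epsilon=N^{-1-\beta/2}$. For $|\omega t|\le\tau$ and $|\omega|<\epsilon$, the spectral theorem gives
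\[
\|(e^{-i(H-\omega)t}-1)\psi\|\le\tau\|\Lambda y\|+\frac{2|\omega|}{\epsilon-|\omega|}\|y\| .
\]
The last term vanishes in probability, since $\omega/\epsilon=O_P(N^{-\beta/2})$. It remains to show that $\Lambda\sum_jf_jw_j$ does so too. The Lemma does not apply directly, because $f$ is random.

Divide the chain into $K$ intervals $J$ of nearly equal length, and let $\bar f$ be the average of $f$ on each interval. Then $|\bar f_j|\le C\sqrt{K/N}$, so the Lemma gives $\Lambda\sum_j\bar f_jw_j\to0$ for fixed $K$. Let $R_J$ be the analogue of $R_N$ for the interval $J$. By Eq.~\eqref{ohm} and summation by parts, $f$ varies by at most $2R_J\sqrt N/|\Theta|$ on $J$. Therefore
\[
\|f-\bar f\|^2\le C\,\frac{N^{2+2\beta}}{\Theta^2}\,\frac1K\sum_J\frac{R_J^2}{N^{2\beta}} .
\]
By stationarity $R_J=O_P((N/K)^\beta)$, so $\E\min(1,R_J^2/N^{2\beta})\to0$ as $K\to\infty$, uniformly in $N\ge K$. Since also $R_J\le R_N=O_P(N^\beta)$, the right-hand side tends to zero in probability. Finally, $\|\sum_j(f_j-\bar f_j)w_j\|\le C\|f-\bar f\|$. $\square$

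The hypothesis on $\Theta$ holds for the slowest mode in three natural cases. Its frequency then scales as $N^{-z}$, with dynamical exponent $z=1+\beta$. To bound $\|\G\|$ from below we use $p_j=N^{-1/2}\operatorname{sgn}(N+1-2j)$, for which
\[
p\cdot\G p=-N^{-1}\sum_jV_j\min(j,N-j)^2 .
\]
Note that the even couplings are mutually independent, and so are the odd ones.

\emph{Truncated traps, $z=2$.} The mean $v=\E V_j$ is finite. It is positive because $r^{-6}$ is strictly subharmonic and the displacements are isotropic. The law of large numbers gives $R_N=O_P(N)$ and $|p\cdot\G p|\sim N^2$.

\emph{Truncated traps with a retuned laser, $z=3/2$.} A change of detuning shifts all $V_j$ equally and adds a multiple of the conserved cluster number, which does not affect $n_j(t)$. One can thus arrange $v=0$. Kolmogorov's inequality then gives $R_N=O_P(N^{1/2})$. By the central limit theorem, $p\cdot\G p$ is $N^{3/2}$ times an asymptotically Gaussian variable. Its variance is nonzero: otherwise $\sum_{|l|<n}(1-|l|/n)V_{j+l}$ would tend to zero in mean square, and $V_j$ would be determined by the other couplings, contrary to (A).

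\emph{Untruncated traps, $z=3$.} This is the distribution of Ref.~\cite{Ostmann}. Rare close pairs of atoms make $\Pr(V_j>x)$ of order $x^{-1/2}$ for large $x$. Truncating at a large multiple of $N^2$ and applying Markov's inequality gives $\sum_j|V_j|=O_P(N^2)$. The largest coupling in the middle third of the chain is also of order $N^2$, while $V_j\ge-V_{\rm NN}$. Hence $|p\cdot\G p|$ is of order $N^3$. For narrow traps this regime sets in only at extremely large $N$.

In the first case the dynamics becomes independent of the realization. Consider the left--right imbalance $\mathcal I=N^{-1/2}\sum_j\operatorname{sgn}(N+1-2j)\,n_j$. The real part of its autocorrelation in the condensate is proportional to its linear response to an initial step in $\lambda$.

\smallskip
\noindent\textbf{Corollary.} \emph{Assume (A), with ergodic couplings of finite mean $v\ne0$. Then, in probability and uniformly for bounded $t/N^2$,}
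\begin{equation}
\frac{\langle\mathcal I(t)\mathcal I\rangle}{\langle\mathcal I^2\rangle}-\frac8{\pi^2}\sum_{m\ \rm odd}\frac1{m^2}\exp\Big[\frac{i\pi^2m^2\,t}{(1-\rho)^2\,vN^2}\Big]\to0 .
\label{imb}
\end{equation}

\emph{Proof.} Let $\G_v$ be the matrix \eqref{G} with all couplings equal to $v$. The bound $\|\G\|\le2NR_N$, applied to $V_j-v$, and the ergodic theorem give $\|\G-\G_v\|=o(N^2)$. The eigenvectors of $\G_v$ are $\cos[\pi m(j-\frac12)/N]$, with simple eigenvalues $-v/[2-2\cos(\pi m/N)]$. For fixed $m$, the corresponding eigenvector of $\G$ therefore approaches the normalized cosine, and $\Theta/N^2\to-v/(\pi m)^2$.

Expand the step profile in cosines, which have weights $8/(\pi m)^2$ for odd $m$. Apply Theorem 2 to finitely many terms, and bound the rest by $\|a[q]\|\le C\|q\|$. By mixing, $\braket{a[q]|a[q']}$ tends to a fixed positive multiple of $q\cdot q'$ for these slowly varying profiles. $\square$

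At $t=(1-\rho)^2|v|N^2/\pi$ the limiting correlation equals $-1$, so the imbalance is fully reversed. Its average over a period vanishes. The strength of the disorder enters only through the mean $v$.

\smallskip
\noindent\textit{(iii) Half-chain entanglement entropy}: Finally, we let many excitations propagate at once in the empty chain. Fix $0\le\gamma<1/10$, and set $M=\lfloor N^\gamma\rfloor$ and $k=M/N$. Fix a smooth real function $\varphi\neq0$ supported in $[1/4,3/4]$.

For $i=1,\dots,M$, let $u_i(j)\propto\varphi(2kj-i+1)$ be normalized. These wave packets have separated supports in the left half of the chain. Write $\tilde u_i(j)=u_i(N+1-j)$ for their mirror images, and $S^+[u]=\sum_j(-1)^ju(j)\sigma_j^+$. The initial state is $\Psi_0=\prod_iS^+[u_i]\ket{\downarrow\cdots\downarrow}$. It does not depend on the disorder, has Schmidt rank at most two across every cut, and is unentangled across the middle one.

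\smallskip
\noindent\textbf{Theorem 3.} \emph{Assume (A). Let the couplings be bounded, with mean $v\ne0$, and let $(V_l)_{l<j}$ be independent of $(V_l)_{l>j}$ for every $j$, as holds for truncated traps. Put $t_*=|v|N^2/(2\pi)$ and $\alpha=(1+i\operatorname{sgn}v)/2$. Then}
\begin{equation}
\Big\|e^{-iHt_*}\Psi_0-\prod_{i=1}^M\big(\alpha S^+[u_i]+\bar\alpha S^+[\tilde u_i]\big)\ket{\downarrow\cdots\downarrow}\Big\|\to0\quad\text{\emph{in probability}}.
\label{bell}
\end{equation}
\emph{For $\gamma>0$, with probability tending to one, the half-chain entropy satisfies}
\begin{equation}
S(t_*)\ge(1-o(1))M\ln2\ge c\,t_*^{\gamma/2}.
\end{equation}

\emph{Proof.} We first evolve one wave packet. Let $\mathcal L$ be the lattice Laplacian with reflecting ends, and put $u(t)=e^{-it\mathcal L/v}u_i$. The norms $\|\,|\mathcal L|^{n/2}u\|\le Ck^n$, for $n\le4$, are conserved. The $m$th eigenvalue of $\mathcal L$ is $-\pi^2m^2/N^2+O(m^4/N^4)$, and its eigenvector has parity $(-1)^m$ under reflection. The phase $e^{\pm i\pi m^2/2}$ equals $1$ for even $m$ and $\pm i$ for odd $m$. Hence
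\begin{equation}
\|u(t_*)-\alpha u_i-\bar\alpha\tilde u_i\|\le CM^4/N^2 .
\label{talbot}
\end{equation}
This is the fractional Talbot effect \cite{Berry}.

Solve Eq.~\eqref{ohm} for $p=\mathcal Lu/v=i\dot u$ by
\[
g_j=\frac{u(j+1)-u(j)}{v},\qquad f_j=u(j)+\zeta_j,\qquad\zeta_j=\sum_{l<j}(V_l-v)g_l .
\]
Then $\|g\|\le Ck$, $\|p\|\le Ck^2$ and $\|\dot g\|\le Ck^3$. The discrete Sobolev inequality gives $\max_j|u(j)|\le Ck^{1/2}$ and $\max_j|g_j|\le Ck^{3/2}$.

Apply Hoeffding's inequality to the even and odd terms of $\zeta_j$ and $\dot\zeta_j$. Take a union bound over $i$, $j$ and a time grid of spacing $N^{-5}$, which suffices because the time derivatives are $O(N)$. With probability tending to one, $|\zeta_j|\le Ck\ln N$ and $|\dot\zeta_j|\le Ck^3\ln N$ for all $i$, $j$ and $t\le t_*$. We work on this event and put $\delta=M\ln N/\sqrt N$.

Let $H_1$ be the one-cluster Hamiltonian, and identify $u$ with $\sum_ju(j)a_j$. By Eq.~\eqref{key}, the vector $\psi=\sum_j(f_ja_j+g_jb_j)$ satisfies
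\begin{equation}
\|\psi-u\|\le C\delta,\qquad (H_1-i\partial_t)\psi=e-\sum_jp_jc_{j-1},\qquad\|e\|\le C\delta k^2 .
\label{one}
\end{equation}
We call it $\psi_i(t)$ for the $i$th packet.

To combine the packets, regard clusters as bosons with creation operators $d^\dagger(\cdot)$. Let $\Pi$ project on configurations in which clusters neither overlap nor touch. Then $H=\Pi\hat H_1\Pi$, where $\hat H_1$ is the second quantization of $H_1$. Our approximate solution is $\Pi\Phi(t)$, with $\Phi=\prod_id^\dagger(\psi_i)\ket0$.

For a state $X$ of $q\le2$ bosons and products over any subset of the packets,
\begin{equation}
\Big\|\prod_ld^\dagger(u_l(t))X\Big\|\le2^{q/2}\|X\|,\qquad
\Big\|\Big[\prod_ld^\dagger(\psi_l)-\prod_ld^\dagger(u_l(t))\Big]X\Big\|\le CM\delta\|X\| .
\label{bos}
\end{equation}
The first bound holds for any $q$, because the $u_l(t)$ are orthonormal and their occupation numbers obey $\prod_l(1+N_l)\le2^{\sum_lN_l}$. For the second, expand in $\psi_l-u_l$. There are at most $M^n/n!$ terms of order $n$, each of norm at most $(C\delta)^n\sqrt{(n+q)!}\,\|X\|$, and $M\delta\to0$.

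By Duhamel's formula, the error at time $t_*$ is the norm of $\int_0^{t_*}e^{iHt}(H-i\partial_t)\Pi\Phi\,dt$, where
\[
(H-i\partial_t)\Pi\Phi=\Pi(\hat H_1-i\partial_t)\Phi-\Pi\hat H_1(1-\Pi)\Phi .
\]
There are three contributions.

First, the terms $e$ in Eq.~\eqref{one} give at most $CM\delta k^2t_*\le CM^3\delta$.

Second, in the trimer terms we replace the other $M-1$ factors $\psi_l$ by $u_l(t)$. By Eq.~\eqref{bos}, this costs at most $CM\cdot k^2\cdot M\delta\cdot t_*\le CM^4\delta$. For each $i$ and $j$, what remains is a disorder-independent vector in the range of $Q_{j-1}$, with norm at most $\sqrt2|p_j|$. Eq.~\eqref{weg} and the Cauchy--Schwarz inequality bound the mean total contribution by $CM\sqrt{Nk^4t_*}\le CM^3/\sqrt N$.

Third, $\Pi\hat H_1(1-\Pi)$ is nonzero only when one of two touching clusters shrinks and leaves one empty site $j$ between them. It equals $\Pi$ times a two-body operator. Acting on packets $(f,g)$ and $(f',g')$, this operator produces two monomers with amplitude
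\[
g_{j-1}f'_{j+1}-g_jf'_{j-1}=g_{j-1}\big(V_{j-1}g'_{j-1}+V_jg'_j\big)-p_jf'_{j-1}.
\]
It also produces a monomer and a dimer, with amplitude $g_{j-1}g'_{j+1}$ or $-g_{j-2}g'_j$. In each case one adds the term with the packets exchanged. By the bounds above, all these sequences have norm at most $Ck^{5/2}$. Summing over pairs with Eq.~\eqref{bos} gives at most $CM^2k^{5/2}t_*\le CM^{9/2}/\sqrt N$.

All three contributions vanish for $\gamma<1/10$. At $t=0$ and $t=t_*$, Eq.~\eqref{talbot} and the expansion used for Eq.~\eqref{bos} show that $\Phi$ is within $o(1)$ of $\Psi_0$ and of the target state, respectively. Both of these lie in the range of $\Pi$. This proves Eq.~\eqref{bell}.

The target state consists of $M$ Bell pairs across the middle cut, so it has $2^M$ equal Schmidt weights. Fix $0<\theta<1$. By Eq.~\eqref{bell}, the largest $2^{(1-\theta)M}$ Schmidt weights of the true state sum to at most $(2^{-\theta M/2}+o(1))^2=o(1)$. Each remaining weight is at most $2^{-(1-\theta)M}$. Hence $S(t_*)\ge(1-o(1))(1-\theta)M\ln2$, and $\theta$ is arbitrary. $\square$

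We have not optimized $\gamma$. The case $M=1$ also strengthens result (i). Let $B$ be the rank-one operator on the support of $u_1$ that turns the empty state into this packet. Let $A$ be the analogous operator that removes $\tilde u_1$. Both have unit norm, their supports are about $N/4$ sites apart, and Eq.~\eqref{bell} gives $\|[A(t_*),B]\|\ge2^{-1/2}-o(1)$. This excludes even logarithmic light cones with an arbitrarily slow power-law tail, as defined in Ref.~\cite{Borgnia} (Definition I.12).

\textit{Conclusion} --- We have shown that the facilitated chain with disordered interactions has no fully many-body localized phase. An exact identity transmits signals across the chain in every realization. Together with spectral averaging, it determines the long-wavelength dynamics of the scar condensate at any density and disorder strength. For bounded couplings with nonzero mean, this dynamics reverses the imbalance and generates power-law entanglement.

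These results concern the effective Hamiltonian \eqref{H} and states close to the scar tower, which are atypical. They do not show that generic states thermalize, and they do not determine the infinite-time imbalance of the state $\ket{\uparrow\uparrow\downarrow\downarrow\cdots}$ simulated in Ref.~\cite{Ostmann}. Whether such states stay localized in the infinite chain remains open. Any localization they retain must coexist with the propagating modes found here.

\end{document}
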